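\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Valence of harmonic polynomials]{The valence of harmonic polynomials and two pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lundberg proved by a probabilistic argument that, for all $n>m\geq 1$, some harmonic polynomial $p(z)+\overline{q(z)}$ with $\deg p=n$ and $\deg q=m$ has at least $\lceil n\sqrt m\rceil$ zeros. We give a short constructive proof, which yields $nm$ zeros. It uses only the intermediate value theorem and the fact that $n$ lines through one point generically meet $m$ lines through another in $nm$ points. A choice of sign raises the count to $n(m+1)$, so Wilmshurst's conjecture fails whenever $3\leq m\leq n-2$.
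\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be complex polynomials of degrees $n>m\geq1$. A problem of Sheil-Small (see \cite{SS}) asks how large the valence of the harmonic polynomial $h=p+\ol q$ can be, that is, how many times $h$ can take a single value. Equivalently, it asks for the largest possible number $N(n,m)$ of distinct zeros of $h$. Wilmshurst \cite{W} proved that $N(n,m)\leq n^2$, with equality for $m=n-1$ (see also \cite{BHS}), and he conjectured that
\begin{equation}\label{eq:W}
N(n,m)=3n-2+m(m-1).
\end{equation}

For $m=1$ this is true, by the upper bound of Khavinson and \'Swi\k{a}tek \cite{KS} and the examples of Geyer \cite{G}. It is false in general. Lee, Lerario and Lundberg \cite{LLL} found counterexamples with $m=n-3$, and others followed in \cite{HLLM,LS}. For arbitrary $n>m$, Khavinson, Lee and Saez \cite{KLS} obtained $N(n,m)\geq m^2+m+n$. Lundberg \cite[Theorem 1.1]{L} then proved that
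\begin{equation}\label{eq:L}
N(n,m)\geq\lceil n\sqrt m\rceil\qquad\text{for all } n>m\geq1,
\end{equation}
which rules out any bound $N(n,m)\leq Cn$ with $C$ independent of $m$. His proof, the only earlier one that we know of, estimates the expected number of zeros of a Gaussian random harmonic polynomial.

The purpose of this note is to give an elementary proof of \eqref{eq:L}. We obtain it from the following explicit statement.

\begin{thm}\label{thm:main}
Let $n>m\geq1$ be integers, and let $\alpha$ be any real number that is not an integer multiple of $\pi/(2mn)$. Put
\[
q(z)=(1+e^{i\alpha}z)^m,\qquad p(z)=\e z^n+q(z).
\]
For every real $\e\neq0$ sufficiently close to $0$, the harmonic polynomial $p(z)+\ol{q(z)}$ has at least $nm$ distinct zeros. In particular, $N(n,m)\geq nm\geq\lceil n\sqrt m\rceil$.
\end{thm}

\begin{remark}
Lundberg suggested that examples with $nm$ zeros should exist \cite[Remark 2]{L}. He also asked for a constructive proof of \eqref{eq:L}, and for examples of the form $\e z^n+q+\ol q$ with asymptotically $nm$ zeros \cite[Section 4.2]{L}. Theorem \ref{thm:main} answers these questions.
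\end{remark}

The idea of the proof is as follows. The function $p+\ol q=\e z^n+2\Re q$ is real on $n$ lines through the origin. Our $q$ has a single root, of multiplicity $m$, so $\Re q$ vanishes on $m$ lines through that root. The two pencils of lines cross at $nm$ points, and when $\e$ is small there is a zero near each crossing.

\begin{remark}
The family $\e z^n+2\Re q$, its restriction to the lines $\Im z^n=0$, and the treatment of $\e z^n$ as a small perturbation all come from \cite{L}, where $q$ is random. Crossing two pencils of lines is the idea behind Wilmshurst's example \cite{W} for $m=n-1$, in which both pencils have $n$ lines. The constructions in \cite{LLL,KLS} develop that example, and Orevkov and Pakovich \cite{OP} use two pencils of circles to obtain rational lemniscates with many intersections. What is added here is the observation that, within Lundberg's family, the second pencil can consist of any number $m<n$ of straight lines.
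\end{remark}

Section \ref{sec:line} contains the one lemma that we need, and Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. Neither relies on a cited result. In Section \ref{sec:concl} we find $n$ further zeros and compare with earlier work.

\section{The real part of a power along a line}\label{sec:line}

The following fact is essentially a special case of the classical Hermite--Biehler theorem. We prove it directly.

\begin{lemma}\label{lemma:line}
Suppose that $\theta\in\RR$ is not an integer multiple of $\pi/(2m)$, and let
\[
f(r)=\Re\{(1+re^{i\theta})^m\},\qquad r\in\RR.
\]
Then there are points $t_0<t_1<\dots<t_m$ at which $f$ takes nonzero values of alternating sign.
\end{lemma}

\begin{proof}
The set $\{w\in\CC:\Re w^m=0\}$ consists of the $m$ lines through $0$ at angles $(2k-1)\pi/(2m)$, $k=1,\dots,m$. The line $w=1+re^{i\theta}$ is parallel to none of them, and it misses $0$ because $\sin\theta\neq0$. It therefore meets them in $m$ distinct points, so $f$ has exactly $m$ distinct real roots. Since $f$ is a nonzero polynomial of degree at most $m$, these roots are simple, and $f$ changes sign at each of them. Choose one point from each of the $m+1$ open intervals into which they divide $\RR$.
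\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Clearly $\deg q=m$, and $\deg p=n$ for $\e\neq0$. Write $h_\e=p+\ol q=\e z^n+2\Re q$. For $j=0,\dots,n-1$, the restriction of $h_\e$ to the line $z=re^{ij\pi/n}$, $r\in\RR$, is the real polynomial
\begin{equation}\label{eq:restr}
h_\e(re^{ij\pi/n})=(-1)^j\e r^n+2f_j(r),\qquad f_j(r)=\Re\{(1+re^{i\theta_j})^m\},
\end{equation}
where $\theta_j=\alpha+j\pi/n$. If $\theta_j$ were an integer multiple of $\pi/(2m)$, then $\alpha$ would be an integer multiple of $\pi/(2mn)$. So Lemma \ref{lemma:line} applies, and gives points $t_{j,0}<\dots<t_{j,m}$ at which $f_j$ takes nonzero values of alternating sign.

Let $\e\neq0$ be small enough to satisfy the finitely many inequalities
\begin{equation}\label{eq:small}
|\e|\,|t_{j,k}|^n<2|f_j(t_{j,k})|,\qquad 0\leq j<n,\quad 0\leq k\leq m.
\end{equation}
Then the polynomial \eqref{eq:restr} has the same sign as $f_j$ at each $t_{j,k}$. By the intermediate value theorem, it has a root in each of the $m$ intervals $(t_{j,k-1},t_{j,k})$. Thus $h_\e$ has at least $m$ zeros on each of the $n$ lines. These lines meet only at the origin, where $h_\e(0)=2$, so the $nm$ zeros are distinct.

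Finally, $nm$ is an integer and $nm\geq n\sqrt m$, so $nm\geq\lceil n\sqrt m\rceil$. \qed

\section{Concluding remarks}\label{sec:concl}

\subsection{Choosing the sign of $\e$ gives $n$ more zeros}
Fix $\e>0$ satisfying \eqref{eq:small}, so that the proof above applies to both $h_\e$ and $h_{-\e}$. On the $j$th line, that proof leaves unused the two half-lines $r<t_{j,0}$ and $r>t_{j,m}$. Consider any one of these $2n$ half-lines. At its endpoint, $h_\e$ and $h_{-\e}$ have the same sign, by \eqref{eq:small}. Far out along it they have opposite signs, because $n>m$. Hence at least one of the two functions has a zero on it. By the pigeonhole principle, one of $h_\e$, $h_{-\e}$ has zeros on at least $n$ of the half-lines. (A similar choice between two opposite perturbations is used for another purpose in \cite[Section 3]{LRZ}.) As the origin is not a zero, these zeros are distinct from one another and from the $nm$ found before. This proves that
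\begin{equation}\label{eq:better}
N(n,m)\geq n(m+1)\qquad\text{for all } n>m\geq1.
\end{equation}

For $m=n-1$ we recover the sharp value $n^2$. The identity
\[
n(m+1)-\bigl(3n-2+m(m-1)\bigr)=(m-2)(n-m-1)
\]
shows that \eqref{eq:W} fails for every pair with $3\leq m\leq n-2$. For $m=n-2$ we get $n^2-n$ zeros, which disproves the asymptotic formula $N(n,n-2)=n^2-\frac32n+o(n)$ conjectured in \cite[Section 2.4]{KLS}.

\subsection{Upper bounds}
Little more can be gained within this family, since $\e z^n+q+\ol q$ has at most $n(m+2)$ zeros for every $q$ of degree $m$ \cite[Section 4.1]{L}. For general harmonic polynomials, a recent preprint of Lundberg, Rosen and Zhang \cite[Theorem 1.1]{LRZ} gives $N(n,m)\leq(4m+1)n-5m$. Combined with their bound, \eqref{eq:better} determines $N(n,m)$ to within a factor of $4$ for all $n>m\geq1$.

\subsection{Comparison with the probabilistic proof}
In \cite{L} the restrictions of $\Re q$ to the $n$ lines are identified as real Kostlan polynomials, and the Edelman--Kostlan formula shows that each has $\sqrt m$ real roots on average. A single $\e$ must then work for most $q$ at once. This is arranged through a quantitative form of Bulinskaya's lemma, a quantitative stability lemma for zeros, and estimates of conditional expectations. In the present proof, Lemma \ref{lemma:line} replaces the computation of the average and gives all $m$ roots on every line. Because there is only one $q$, the remaining steps reduce to the finite list of inequalities \eqref{eq:small}.

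\begin{thebibliography}{99}

\bibitem{BHS} D. Bshouty, W. Hengartner and T. Suez, \emph{The exact bound on the number of zeros of harmonic polynomials}, J. Anal. Math. \textbf{67} (1995), 207--218.

\bibitem{G} L. Geyer, \emph{Sharp bounds for the valence of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{136} (2008), 549--555.

\bibitem{HLLM} J. D. Hauenstein, A. Lerario, E. Lundberg and D. Mehta, \emph{Experiments on the zeros of harmonic polynomials using certified counting}, Exp. Math. \textbf{24} (2015), 133--141.

\bibitem{KLS} D. Khavinson, S.-Y. Lee and A. Saez, \emph{Zeros of harmonic polynomials, critical lemniscates, and caustics}, Complex Anal. Synerg. \textbf{4} (2018). Numbering refers to arXiv:1508.04439.

\bibitem{KS} D. Khavinson and G. \'Swi\k{a}tek, \emph{On the number of zeros of certain harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{131} (2003), 409--414.

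\bibitem{LLL} S.-Y. Lee, A. Lerario and E. Lundberg, \emph{Remarks on Wilmshurst's theorem}, Indiana Univ. Math. J. \textbf{64} (2015), 1153--1167.

\bibitem{LS} S.-Y. Lee and A. Saez, \emph{Searching for the maximal valence of harmonic polynomials: a new example}, arXiv:1512.03793.

\bibitem{L} E. Lundberg, \emph{The valence of harmonic polynomials viewed through the probabilistic lens}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2963--2973. Numbering refers to arXiv:2201.00788.

\bibitem{LRZ} E. Lundberg, Z. Rosen and T. Zhang, \emph{On the number of zeros of polyanalytic polynomials}, preprint (2026), arXiv:2611.13278.

\bibitem{OP} S. Orevkov and F. Pakovich, \emph{On intersection of lemniscates of rational functions}, arXiv:2309.04983.

\bibitem{SS} T. Sheil-Small, \emph{Complex Polynomials}, Cambridge University Press, 2002.

\bibitem{W} A. S. Wilmshurst, \emph{The valence of harmonic polynomials}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2077--2081.

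\end{thebibliography}

\end{document}
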